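\documentclass{article}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\renewcommand{\proofname}{\bf Proof}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Exchange relation planar algebras and projections of maximal trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Liu's classification of exchange relation planar algebras with 4 dimensional 2-boxes. The proof examines one minimal projection of 2-boxes, chosen to have maximal trace. If its stabilizer is non-trivial, the planar algebra is a free product. Otherwise either a non-trivial group moves it freely, which gives the group and tensor product cases, or its fusion graph is a path, which gives the dihedral case. No fusion graphs are enumerated. The same argument recovers the classification of Bisch and Jones for 3 dimensional 2-boxes, and Liu's classification for at most 23 dimensional 3-boxes. It also determines, in every dimension, the exchange relation planar algebras with abelian 2-boxes and no non-trivial biprojection.
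\end{abstract}

\section{Introduction}

The classification of subfactors began with the restriction on the index found by Jones \cite{Jon83}. Planar algebras \cite{Jon99} offer a second way to measure the size of a subfactor, namely by the generators and relations needed to present its standard invariant.

Bisch and Jones took up this point of view in \cite{BJ00,BJ03}, where they classified the subfactor planar algebras generated by one 2-box and having at most 13 dimensional 3-boxes. Apart from Temperley-Lieb, these are the exchange relation planar algebras, in the sense of Landau \cite{Lan02}, with 3 dimensional 2-boxes. The next dimension is the main theorem of Liu \cite{Liu16}. We prove the two results together. Below, $TL$ stands for any Temperley-Lieb subfactor planar algebra of index greater than 1.

\begin{theorem}[Bisch--Jones, Liu]\label{main}
Let $\sS$ be an exchange relation planar algebra. If $\dim\sS_2=3$, then $\sS$ is $\sS^{\Z_3}$, $TL*TL$ or $\sS^{\Z_2\subset\Z_5\rtimes\Z_2}$. If $\dim\sS_2=4$, then $\sS$ belongs to the following list:

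(1) $\sS^{\Z_4}$ and $\sS^{\Z_2\oplus\Z_2}$;

(2) $\sA*TL$ and $TL*\sA$, where $\sA$ is an exchange relation planar algebra with $\dim\sA_2=3$, and in particular is generated by one 2-box and has $\dim\sA_3\le13$;

(3) $\sS^{\Z_2}\otimes TL$;

(4) $\sS^{\Z_2\subset\Z_7\rtimes\Z_2}$.
\end{theorem}

The proof in \cite{Liu16} runs through the possible shapes of the algebra $\sS_3$. It rests on a structure theorem for virtual normalizers, a spectral description of the biprojection generated by a 2-box, and a theory of flatness for tensor products. A second proof is due to Lu and Liu \cite{LL24}, and it is the work closest to ours. They showed that the exchange relation holds exactly when all fusion graphs are forests. Their scheme derives the consistency equations, lists the forest fusion graphs, sieves them, and solves the equations for those that remain. With a computer it also settles dimension 5. Li and Liu \cite{LL26} have recently given an enumerative procedure for the larger class of triangle relations.

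From \cite{LL24} we keep only the forest criterion, and we apply it to a minimal projection of maximal trace. Maximality forces every leaf of its fusion graph to come from its stabilizer or from a projection of trace one (Lemma \ref{leaf}). When both sources are trivial, the graph has two leaves and is a path. A comparison of projections in $\sS_3$ and one use of associativity then identify the planar algebra (Theorem \ref{polygon}). The other cases are settled by counting up to four.

With a few more lines we obtain another of the classifications in \cite{Liu16}.

\begin{theorem}[Liu]\label{small}
Let $\sS$ be a subfactor planar algebra generated by 2-boxes, with $\dim\sS_2=4$ and $\dim\sS_3\le23$. Then $\sS$ is $\sS^{\Z_4}$, $\sS^{\Z_2\oplus\Z_2}$, $\sS^{\Z_2}\otimes TL$, or a free product, in either order, of $TL$ and a planar algebra $\sA$ generated by one non-trivial 2-box. In the last case $\dim\sA_3\le14$, and $\dim\sA_3\le13$ unless the factor $TL$ is $\sS^{\Z_2}$.
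\end{theorem}

The path argument needs no bound on the dimension. This gives the following statement, which we have not found in the literature.

\begin{theorem}\label{primitive}
Let $\sS$ be an exchange relation planar algebra with $\sS_{2,\pm}$ abelian and with no non-trivial biprojection. Then $\sS$ is Temperley-Lieb, $\sS^{\Z_p}$ for a prime $p$, or $\sS^{\Z_2\subset\Z_p\rtimes\Z_2}$ for an odd prime $p$.
\end{theorem}

Several tools are borrowed. The comparison of coproducts with the corners of $\sS_3$, and the principle that the 2-boxes determine an exchange relation planar algebra, come from \cite{Liu16}. We prove the versions we need, and no result of \cite{Liu16} or \cite{LL24} is assumed. Closed subsets, stabilizers and elements of maximal degree are familiar devices in the theory of association schemes and table algebras; see \cite{AB91} for the latter. Polygons are characterized among integral table algebras by a related path condition in \cite{Xu06}.

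In Section \ref{pre}, we fix notation and set up the skein theory. In Section \ref{max}, we study a projection of maximal trace. In Section \ref{con}, we describe the planar algebras in the list. In Section \ref{cla}, we deduce the three theorems.

\section{Preliminaries}\label{pre}

\subsection{Notations}

Throughout, $\sS$ is an irreducible subfactor planar algebra \cite{Jon99} with circle parameter $\delta$. We put $\sS_n=\sS_{n,+}$ and $r=\dim\sS_2$. The identity and the Jones projection of $\sS_2$ are $id$ and $e$. The trace is unnormalized, so $tr(e)=1$ and $tr(id)=\delta^2$. We write $ab$, $a*b$ and $a'$ for the product, coproduct and contragredient of 2-boxes. Isotopy gives $(a*b)'=b'*a'$ and
\[
tr(a*b)=\frac{tr(a)tr(b)}{\delta},\qquad a*id=\frac{tr(a)}{\delta}\,id,\qquad tr((a*b)c)=tr((a'*c)b).
\]

\emph{We assume that the product and the coproduct are commutative}, that is, $\sS_{2,\pm}$ are abelian. This is automatic for $r\le4$, since the Jones projection spans a one dimensional summand of the C*-algebra $\sS_{2,\pm}$.

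Let $B$ be the basis of $\sS_2$ consisting of the elements $x=\delta P_x$, where $P_x$ is a minimal projection. It is stable under the contragredient and contains the unit $\one=\delta e$ of the coproduct. Put
\[
d_x=tr(P_x)=d_{x'},\qquad x*y=\sum_{z\in B}N_{xy}^z\,z .
\]
We call $(B,N)$ the \emph{table} of $\sS$. The three identities above become
\begin{align}
\textstyle\sum_z N_{xy}^z\,d_z&=d_xd_y,\label{deg}\\
\textstyle\sum_y N_{xy}^z&=d_x,\label{col}\\
d_zN_{xy}^z&=d_yN_{x'z}^y.\label{frob}
\end{align}
In particular $N_{x'y}^{\one}$ is $d_x$ if $y=x$, and $0$ otherwise. An element $z\in B$ is a \emph{constituent} of a 2-box $a$ if its coefficient in $a$ is non-zero. The number of constituents of $a$ is denoted by $|a|$.

A 2-box is regarded as a 3-box by adding a string on its right. As in \cite{Liu16}, $1\boxdot a$ is the Fourier transform of $a$ with a string added on its left, so that $(1\boxdot a)(1\boxdot b)=1\boxdot(a*b)$. The 3-boxes
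\[
T_{xyz}=P_x(1\boxdot P_y)P_z,\qquad x,y,z\in B,
\]
will be called \emph{triangles}.

\begin{lemma}\label{tri}
The triangles are pairwise orthogonal, and $\|T_{xyz}\|^2=d_zN_{xy}^z/\delta$. In particular $N_{xy}^z\ge0$.
\end{lemma}

\begin{proof}
In the diagram for the inner product of two triangles, corresponding labels are joined by two strings and get multiplied. So the diagram vanishes unless the labels agree, and then it equals $tr((P_x*P_y)P_z)$.
\end{proof}

Applying \eqref{deg} to $g'*g$ gives $d_g\ge1$, with equality exactly when $g'*g$ is a multiple of $\one$, and hence equal to $\one$. In that case the coproduct with $g$ is a non-negative matrix with a non-negative inverse. Such a matrix is monomial, and by \eqref{col} it is a permutation matrix. Thus
\[
G=\{g\in B: d_g=1\}
\]
is a group, which permutes $B$ and preserves the numbers $d_x$.

\subsection{Free Products and Biprojections}

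A projection $Q\in\sS_2$ is a \emph{biprojection} if $1\boxdot Q$ is a multiple of a projection. A subset $K\subset B$ containing $\one$ is \emph{closed} if it contains $k'$ and all constituents of $k*l$, for all $k,l\in K$. Put $Q=\sum_{k\in K}P_k$. The coproduct with $k\in K$ preserves the span of $K$, and by \eqref{frob} also the span of $B\setminus K$. Since $k*id=d_k\,id$, we get
\begin{equation}\label{closed}
k*Q=d_kQ,\qquad k*(id-Q)=d_k(id-Q)\qquad(k\in K).
\end{equation}
So a closed subset gives a biprojection.

The free product $\sA*\sB$ of Bisch and Jones is the planar subalgebra of $\sA\otimes\sB$ spanned by the diagrams whose $\sA$-part and $\sB$-part can be drawn disjointly, with boundary pattern $ABBA\cdots ABBA$; see \cite{BJ97} and \cite[Section 3.5]{Jon99}. The next fact is also due to them. We recall the argument.

\begin{proposition}\label{inter}
For a biprojection $Q$, there are irreducible subfactor planar algebras $\sS_Q$ and $\sS^Q$, the first of index $tr(Q)$, and an embedding $\sS_Q*\sS^Q\subset\sS$ under which
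\[
Q\sS_2Q=(\sS_Q)_2\otimes e,\qquad Q*\sS_2*Q=id\otimes(\sS^Q)_2 .
\]
\end{proposition}

\begin{proof}
By \cite{Pop95,Jon99}, $\sS$ is the planar algebra of a subfactor $\mathcal N\subset\mathcal M$. By \cite{Bis94}, $Q$ is the projection onto an intermediate subfactor $\mathcal L$. Let $\sS_Q$ and $\sS^Q$ be the planar algebras of $\mathcal N\subset\mathcal L$ and $\mathcal L\subset\mathcal M$, with generating bimodules $X$ and $Y$. The generating bimodule of $\sS$ is $X\otimes_{\mathcal L}Y$, so every diagram of the free product defines an intertwiner in $\sS$. Removing innermost components shows that a closed diagram evaluates to the product of the values of its two parts. Hence this map preserves inner products and is an embedding. It sends $id\otimes e$ to $Q$. Finally, $a\mapsto QaQ$ caps off the $Y$-strings of $a$, and $a\mapsto Q*a*Q$ caps off its $X$-strings, which gives the two equalities.
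\end{proof}

\subsection{Skein theory}

\begin{definition}
We say that $\sS$ is an exchange relation planar algebra if it is generated by 2-boxes and, for all $a,b\in\sS_2$, the 3-box $(1\boxdot a)b$ is a linear combination of elements $c(1\boxdot f)$ and $c(1\boxdot id)f$ with $c,f\in\sS_2$.
\end{definition}

\begin{definition}
The fusion graph $\Gamma_x$ of $x\in B$ is the bipartite graph on a left and a right copy of $B$, in which the left vertex $y$ is joined to the right vertex $z$ when $N_{xy}^z\neq0$. This number is the weight of the edge.
\end{definition}

The left vertex $y$ has degree $|x*y|\geq1$. By \eqref{frob}, the right vertex $z$ has degree $|x'*z|=|x*z'|\geq 1$.

\begin{lemma}[Lu--Liu]\label{forest}
Suppose $\sS$ is generated by 2-boxes. Then it is an exchange relation planar algebra if and only if every $\Gamma_x$ is a forest.
\end{lemma}

\begin{proof}
Multiply the relation by $P_x$ on the left. It then says that, for each $x$, every $T_{xyz}$ lies in the span of the elements
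\[
P_x(1\boxdot P_u)=\sum_v T_{xuv},\qquad P_x(1\boxdot id)P_v=\sum_u T_{xuv}\qquad(u,v\in B).
\]
By Lemma \ref{tri}, the non-zero $T_{xuv}$ are linearly independent and are indexed by the edges of $\Gamma_x$. The displayed elements are the sums of the edges at each vertex. In a forest these sums span all edges, as one sees by removing leaves one at a time. If there is a cycle, the functional which is alternately $\pm1$ on its edges, and $0$ on the others, kills all these sums.
\end{proof}

We use Landau's reduction \cite{Lan02}. In an exchange relation planar algebra, any diagram labelled by 2-boxes can be rewritten as a linear combination of diagrams with no internal faces, using only the exchange relation and the rules for circles, caps, products and coproducts. Indeed, an exchange move along a side of a face shortens the face, and the other rules remove faces with at most two corners.

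\begin{lemma}\label{skein}
Suppose $\sS$ is an exchange relation planar algebra.

(1) $\dim P_x\sS_3P_z=|x'*z|$ for all $x,z\in B$.

(2) If $\sM$ is generated by 2-boxes and has the same table as $\sS$, then $\sM\cong\sS$.
\end{lemma}

\begin{proof}
(1) A diagram with six boundary points and no internal face has at most two labels. It can be written as $a(1\boxdot b)c$, with the missing labels taken from $id$ and $\delta e$. So the non-zero triangles form a basis of $\sS_3$, and we count them by \eqref{frob}.

(2) The table determines $x'$, $d_x$ and $\delta^2=\sum_xd_x$, and hence the rules for circles, caps, products and coproducts. The exchange relation is a linear relation among triangles. By Lemma \ref{tri} its validity depends only on the table, so it holds in $\sM$ with the same coefficients. By the reduction, each closed diagram has the same value in $\sS$ and in $\sM$. Both inner products are positive definite, so the same linear combinations of diagrams vanish in both.
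\end{proof}

\section{Projections of Maximal Trace}\label{max}

In this section $r\ge3$. We fix $x\in B\setminus\{\one\}$ such that $d=d_x$ is maximal, and define its \emph{stabilizer}
\[
K=\{k\in B: x*k=d_k\,x\}.
\]

\begin{lemma}\label{leaf}
If $|x*y|=1$, then every constituent of $y*y'$ lies in $K$. Moreover $K$ is closed and $x\notin K$.
\end{lemma}

\begin{proof}
Let $a$ be a non-negative combination of $B$ such that $x*a$ is a multiple of $x$. By positivity, the same holds for each constituent $k$ of $a$, and then $k\in K$ by \eqref{deg}.

Now write $y*x=nz$ with $z\in B$. By \eqref{deg} we have $n=d_y\,d/d_z\ge d_y$, and by \eqref{col} we have $n\le d_y$. So $n=d_y$ and $d_z=d$. By \eqref{frob}, $x$ has coefficient $d_y$ in $y'*z$, and \eqref{deg} leaves no room for another constituent. Thus $y'*z=d_yx$ and $x*y*y'=d_y^2x$. The first claim follows by taking $a=y*y'$.

The case $z=x$ shows that $K$ is stable under the contragredient. Taking $a=k*l$ with $k,l\in K$ shows that it is closed. Finally $x'\notin K$, since $\one$ is a constituent of $x*x'$. Hence $x\notin K$.
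\end{proof}

\begin{theorem}\label{polygon}
Suppose $\sS$ is an exchange relation planar algebra and $K=G=\{\one\}$. Then $B$ can be numbered $v_0=\one,\ v_1=x,\ v_2,\dots,v_{r-1}$ so that, with $v_r=v_{r-1}$,
\begin{equation}\label{gon}
x*x=2\cdot\one+v_2,\qquad x*v_m=v_{m-1}+v_{m+1}\quad(2\le m\le r-1).
\end{equation}
\end{theorem}

\begin{proof}
\emph{The graph $\Gamma_x$ is a path.} If $|x*y|=1$, then $y*y'$ is a multiple of $\one$ by Lemma \ref{leaf}, so $y\in G=\{\one\}$. Hence the only leaves of $\Gamma_x$ are the two copies of $\one$. A forest with two leaves and no isolated vertex is a path. Write it as
\[
v_0=\one,\quad v_1=x,\quad v_2,\quad\dots,\quad v_p=\one,\qquad p=2r-1\ge5,
\]
with the even indices on the left. In particular $|x'*z|=2$ for every $z\ne\one$.

\emph{The projections $P_z$, $z\neq\one$, are all equivalent in $\sS_3$.} We apply Lemma \ref{skein}(1). Since $\dim e\sS_3P_z=1$ for all $z\in B$, the projection $e$ is minimal in $\sS_3$ and occurs in each $P_z$ with multiplicity one. Since $\dim P_x\sS_3P_x=2$, the projection $P_x$ is the sum of a copy of $e$ and one other minimal projection $q$, not equivalent to $e$. For $z\ne\one$ we have $\dim P_x\sS_3P_z=2$, so $q$ also occurs in $P_z$. Thus $P_x$ is equivalent to a subprojection of $P_z$. As $d_z\le d$, the two are equivalent. Consequently
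\begin{equation}\label{equal}
d_z=d,\qquad |z'*z|=\dim P_z\sS_3P_z=2\qquad(z\ne\one).
\end{equation}

\emph{We have $d=2$.} At each of $v_1,\dots,v_{p-2}$ the two weights add up to $d$. This is \eqref{col} on the right, and \eqref{deg} with \eqref{equal} on the left. The first edge has weight 1, so the first $p-1$ weights are alternately $1$ and $d-1$. Using \eqref{frob}, we read off
\[
x'*x=d\cdot\one+(d-1)v_2,\qquad x*v_2=(d-1)x+v_3,\qquad x'*v_3=v_2+(d-1)v_4 .
\]
Expand $(x'*x)*v_2=x'*(x*v_2)$ and divide by $d-1$, which is positive as $x\notin G$. The result is
\[
v_2*v_2=d\cdot\one+(d-2)v_2+v_4 .
\]
Here $\one,v_2,v_4$ are distinct, and $v_2'=v_2$ because $x'*x$ is self-contragredient. So \eqref{equal} forces $d=2$.

\emph{The table.} Following the path, we see inductively that each $v_{2m}$ is a polynomial in $x'*x$ under the coproduct, and so is self-contragredient. These elements exhaust $B$, so $x'=x$. Exchanging the two sides is then an automorphism of $\Gamma_x$, and it reverses the path. Therefore $v_{p-m}=v_m$ and $B=\{v_0,\dots,v_{r-1}\}$. The first $p-1$ weights are all equal to 1, which gives \eqref{gon}.
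\end{proof}

By \eqref{gon}, $x$ generates $\sS_2$ under the coproduct, so \eqref{gon} determines the whole table. The same relations hold for the distance matrices of the regular $(2r-1)$-gon.

\section{Constructions and Decompositions}\label{con}

\subsection{Groups, Tensor Products and Polygons}

For finite groups $H\subset F$, let $\sS^{H\subset F}$ be the planar algebra of the crossed product subfactor $\mathcal R\rtimes H\subset\mathcal R\rtimes F$. We write $\sS^F$ when $H$ is trivial. By \cite[Theorem 5.12]{Gup08}, it is the $F$-invariant part of the spin model on $F/H$. Thus an $n$-box is an $F$-invariant function of $t_1,\dots,t_n\in F/H$, with one variable for each unshaded boundary interval. The table is the multiplication table of the adjacency matrices of the orbits on pairs.

Up to non-zero scalars, three planar operations act as follows. Adding a cap in a shaded interval inserts a dummy variable. Attaching a 2-box at a shaded interval multiplies by a function of two cyclically consecutive variables. Attaching $id$ at an unshaded interval averages over the corresponding variable.

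\begin{proposition}\label{models}
Let $F$ be a finite group and $p\geq 5$ an odd integer. Then $\sS^F$, $\sS^F\otimes TL$ and $\sS^{\Z_2\subset\Z_p\rtimes\Z_2}$ are generated by 2-boxes. Their tables are, respectively, that of the group $F$, its product with the table of $TL$, and \eqref{gon} with $2r-1=p$.
\end{proposition}

\begin{proof}
The tables are immediate from the description above. In $\sS^F$, an orbit is specified by the values $t_i^{-1}t_{i+1}$. So its indicator $f$ is obtained from the constant function by attaching 2-boxes at the shaded intervals.

The tensor product is spanned by the elements $f\otimes T$, with $T$ a Temperley-Lieb diagram. Start from the diagram $T$ in the tensor product, and attach $id\otimes e$ at every unshaded interval. This gives a non-zero constant function tensored with $T$. Attaching 2-boxes $P\otimes id$ at the shaded intervals then gives $f\otimes T$.

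In the last case the dihedral group acts on the vertices of the $p$-gon. Since $p$ is odd, a vertex is determined by its distances to two distinct vertices. We obtain the indicator of the orbit of $(t_1,\dots,t_n)$ by induction on $n\ge3$, reading indices cyclically. Suppose first that $t_{i-1}\ne t_{i+1}$ for some $i$. Take the indicator of the orbit with $t_i$ deleted, reinsert that variable, and prescribe its distances to its two neighbours. Otherwise the tuple is $(s,t,s,t,\dots)$. Prescribe that all consecutive distances equal the distance from $s$ to $t$. This gives the indicator of the required orbit plus indicators of orbits of the first kind, which we subtract.
\end{proof}

\subsection{Free Products}

\begin{proposition}\label{free}
Suppose $\sS$ is generated by 2-boxes, and $K\subset B$ is a closed subset such that $k*y=d_ky$ for all $k\in K$ and $y\in B\setminus K$. Then $\sS=\sA*\sB$, where $\sA$ and $\sB$ are generated by 2-boxes, $\dim\sA_2=|K|$ and $\dim\sB_2=r+1-|K|$. Moreover $\sS$ is an exchange relation planar algebra if and only if both $\sA$ and $\sB$ are.
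\end{proposition}

\begin{proof}
Let $Q$ be the biprojection of $K$. Then $Q\sS_2Q$ is spanned by $K$. By \eqref{closed} and the hypothesis, $Q*\sS_2*Q$ is spanned by $Q$ and $B\setminus K$. Let $\sA\subset\sS_Q$ and $\sB\subset\sS^Q$ be the planar subalgebras generated by 2-boxes. By Proposition \ref{inter}, $\sA*\sB$ is a planar subalgebra of $\sS$ containing $\sS_2$, so it equals $\sS$.

For $k\in K$, the graph $\Gamma_k$ is the disjoint union of the corresponding graph of $\sA$ and a matching. For $y\notin K$, the graph $\Gamma_y$ is the corresponding graph of $\sB$ with each of its two leaves $\one$ repeated $|K|$ times. The last claim follows from Lemma \ref{forest}.
\end{proof}

\section{Classifications}\label{cla}

We keep the notation $x,d,K$ of Section \ref{max}. A planar algebra generated by 2 dimensional 2-boxes is $TL$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $r$ be 3 or 4.

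\emph{Case (a): $K\ne\{\one\}$.} By Lemma \ref{leaf}, $K$ is closed, and $B\setminus K$ consists of $x$ and at most one other element. For $k\in K$, subtracting $k*x=d_kx$ from the second identity of \eqref{closed} shows that $k*y=d_ky$ for all $y\notin K$. By Proposition \ref{free}, $\sS$ is a free product of two exchange relation planar algebras. The dimensions of their 2-boxes are at least 2 and add up to $r+1$.

For $r=3$ we get $TL*TL$, and for $r=4$ we get class (2). The bound $\dim\sA_3\le3+5+5$ there holds because Lemma \ref{skein}(1) identifies $\dim\sA_3$ with the total number of edges in a matching and two forests, each on six vertices.

\emph{Case (b): $K=\{\one\}$ and $G\ne\{\one\}$.} If $G=B$, then $\sS\cong\sS^G$ by Lemma \ref{skein}(2) and Proposition \ref{models}. This gives $\sS^{\Z_3}$ and class (1).

Otherwise $d>1$. The orbit $G*x$ is disjoint from $G$, and it has $|G|$ elements because $K$ is trivial. Hence $r=4$, $G=\{\one,g\}$ and $B=\{\one,g,x,g*x\}$. Since $g*x\ne x$, \eqref{frob} shows that $g$ is not a constituent of $x*x'$. So
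\begin{equation}\label{square}
x*x'=d\cdot\one+\alpha\,x+\beta\,(g*x),\qquad x*(g*x')=d\,g+\beta\,x+\alpha\,(g*x),
\end{equation}
where $\alpha+\beta=d-1$. If $\alpha\beta\ne0$, these formulas exhibit a 4-cycle in $\Gamma_x$. Thus $x*x'=d\cdot\one+(d-1)w$, where $w$ is $x$ or $g*x$. It follows that $w'=w$ and
\[
w*w=w*w'=x*x'=d\cdot\one+(d-1)w .
\]
The closed subset $\{\one,w\}$ gives a biprojection of trace $d+1$. By Proposition \ref{inter}, there is a subfactor planar algebra of this index, and hence a $TL$ of this index. Now $B=\{\one,g\}*\{\one,w\}$ has the table of $\sS^{\Z_2}\otimes TL$. Lemma \ref{skein}(2) and Proposition \ref{models} give class (3).

\emph{Case (c): $K=G=\{\one\}$.} By Theorem \ref{polygon}, Lemma \ref{skein}(2) and Proposition \ref{models}, we have $\sS\cong\sS^{\Z_2\subset\Z_p\rtimes\Z_2}$ with $p=2r-1$. This is $p=5$ for $r=3$, and class (4) for $r=4$.
\end{proof}

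\begin{remark}
Conversely, everything in the list is an exchange relation planar algebra. For the examples that are not free products, use Lemma \ref{forest} and Proposition \ref{models}: their fusion graphs are disjoint unions of paths. For a free product $\sA*\sB$ in the list, apply Proposition \ref{free} to its planar subalgebra generated by 2-boxes, with $K$ given by the minimal projections below $id\otimes e$. The resulting factors have the tables of $\sA$ and $\sB$, so they are isomorphic to $\sA$ and $\sB$ by Lemma \ref{skein}(2). The last claim of Proposition \ref{free} then applies.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{small}]
We go through the same three cases. Lemma \ref{tri} gives $\dim P_y\sS_3P_z\ge|y'*z|$ without any exchange relation.

In case (a), Proposition \ref{free} gives a free product of $TL$ and a planar algebra $\sA$ generated by 2-boxes, with $\dim\sA_2=3$. By a formula of Bisch and Jones, the dimensions of a free product are the moments of the free multiplicative convolution of the dimension sequences of its factors; see \cite[Section 3.5]{Jon99} and \cite{TW18}. For 3-boxes it reads
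\[
\dim(\sA*\sB)_3=\dim\sA_3+\dim\sB_3+3(\dim\sA_2-1)(\dim\sB_2-1)-1 .
\]
Hence $\dim\sA_3+\dim TL_3\le18$. Here $\dim TL_3$ is 4 for $\sS^{\Z_2}$ and 5 otherwise.

In case (b), if $G\neq B$ and $\alpha\beta\ne0$ in \eqref{square}, then $\dim\sS_3\ge\sum_{y,z}|y*z|=12+4\cdot3=24$, which is excluded. So we reach the same tables as before. Their fusion graphs are forests, so Lemma \ref{forest} and Lemma \ref{skein}(2) give the same conclusion.

In case (c), Lemma \ref{leaf} gives $\dim P_x\sS_3P_z\ge2$ for both elements $z\ne\one,x$. Since $e\sS_3\cong\sS_2$ has dimension 4, each of the four spaces $e\sS_3P_y$ has dimension 1. So $e$ lies in a $4\times4$ matrix block of $\sS_3$, in which every $P_y$ has rank one. Therefore $P_x$ shares a further block with each of the two projections $P_z$. This requires one block of size at least 3, or two blocks of size at least 2. Then $\dim\sS_3\ge16+8$, which is again excluded.
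\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{primitive}]
We may assume $r\ge3$. The only closed subsets are $\{\one\}$ and $B$, so $K=\{\one\}$ by Lemma \ref{leaf}. If $G=B$, then $\sS\cong\sS^G$, and $G$ has prime order because its subgroups are closed. Otherwise $G=\{\one\}$, and the argument of case (c) gives $\sS\cong\sS^{\Z_2\subset\Z_p\rtimes\Z_2}$ with $p=2r-1$. The distances divisible by a given divisor of $p$ form a closed subset, so $p$ is prime.
\end{proof}

\begin{thebibliography}{Gup08}

\bibitem[AB91]{AB91}
Z.~Arad and H.~I. Blau, \emph{On table algebras and applications to finite group theory}, J. Algebra \textbf{138} (1991), 137--185.

\bibitem[Bis94]{Bis94}
D.~Bisch, \emph{A note on intermediate subfactors}, Pacific J. Math. \textbf{163} (1994), 201--216.

\bibitem[BJ97]{BJ97}
D.~Bisch and V.~F.~R. Jones, \emph{Algebras associated to intermediate subfactors}, Invent. Math. \textbf{128} (1997), 89--157.

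\bibitem[BJ00]{BJ00}
D.~Bisch and V.~F.~R. Jones, \emph{Singly generated planar algebras of small dimension}, Duke Math. J. \textbf{101} (2000), 41--75.

\bibitem[BJ03]{BJ03}
D.~Bisch and V.~F.~R. Jones, \emph{Singly generated planar algebras of small dimension, Part II}, Adv. Math. \textbf{175} (2003), 297--318.

\bibitem[Gup08]{Gup08}
V.~P. Gupta, \emph{Planar algebra of the subgroup-subfactor}, Proc. Indian Acad. Sci. Math. Sci. \textbf{118} (2008), 583--612; arXiv:0806.1791.

\bibitem[Jon83]{Jon83}
V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem[Jon99]{Jon99}
V.~F.~R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[Lan02]{Lan02}
Z.~Landau, \emph{Exchange relation planar algebras}, Geom. Dedicata \textbf{95} (2002), 183--214.

\bibitem[LiL26]{LL26}
J.~Li and Z.~Liu, \emph{Triangle relation planar algebras: cohomology, classification, and new families}, arXiv:2611.02714.

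\bibitem[Liu16]{Liu16}
Z.~Liu, \emph{Exchange relation planar algebras of small rank}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8303--8348; arXiv:1308.5656.

\bibitem[LuL24]{LL24}
F.~Lu and Z.~Liu, \emph{Classification of exchange relation planar algebras through sieving forest fusion graphs}, arXiv:2412.17790.

\bibitem[Pop95]{Pop95}
S.~Popa, \emph{An axiomatization of the lattice of higher relative commutants of a subfactor}, Invent. Math. \textbf{120} (1995), 427--445.

\bibitem[TW18]{TW18}
P.~Tarrago and J.~Wahl, \emph{Free wreath product quantum groups and standard invariants of subfactors}, Adv. Math. \textbf{331} (2018), 1--57; arXiv:1609.01931.

\bibitem[Xu06]{Xu06}
B.~Xu, \emph{Table algebras with multiple P-polynomial structures}, J. Algebraic Combin. \textbf{23} (2006), 377--393.

\end{thebibliography}

\end{document}
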